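# Units of ring spectra and infinite loop spaces for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite group $G$, the units of an $E_\infty$ ring $G$-spectrum form a genuine $G$-spectrum. The motivating application, twisted equivariant $K$-theory, concerns compact Lie groups. We prove that the units of $KU_G$, of $KO_G$ and of the sphere $\mathbb S_G$ form a genuine $G$-spectrum only when $G$ is finite. For $K$-theory the obstruction is arithmetic, and is carried by an explicit unit of $\mathbb Z[C_{24}]$. We then prove a recognition principle for every compact Lie group: an infinite loop $G$-space is a grouplike $E_\infty$ $G$-space together with $\dim G$ successive lifts of norm maps. As an application, the identity component of the units of $KU_{S^1}$ does deloop, in uncountably many ways.

## 1. Introduction

Let $G$ be a compact Lie group and $R$ a commutative ring $G$-spectrum. A *naive* $G$-spectrum is a contravariant functor from the orbit $\infty$-category to spectra. The units of $R$ always form one:
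$$gl_1R:\quad G/H\longmapsto gl_1(R^H).$$
Say that a naive $G$-spectrum *is genuine* if it is equivalent to the underlying naive spectrum of a genuine $G$-spectrum.

Santhanam [Sa] constructed a genuine $G$-spectrum of units for $E_\infty$ ring $G$-spectra when $G$ is finite. Her motivations were equivariant orientation theory and the twisted $K$-theory of compact Lie groups [FHT]. She noted that infinite loop space theory for such groups was poorly understood. This leaves two questions. Is $gl_1R$ genuine when $\dim G>0$? And what structure makes a $G$-space the zeroth space of a genuine $G$-spectrum?

### Previous results

For finite $G$, grouplike $E_\infty$ $G$-spaces are equivalent to connective genuine $G$-spectra [CoW, Sh, Sa, GM, MMO]. Juran [Ju] proves the recognition principle for all $V$-fold loop spaces. Pützstück [Pü] and Kong–May–Zou [KMZ] construct genuine Picard spectra. All these results require finite groups.

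In positive dimension, Segal showed that the approximation theorem fails, and Blumberg showed that $\Gamma$-spaces do not model connective $G$-spectra; see [Bl] for both. These results show that the standard machines fail. They do not decide whether a given space of units deloops. Blumberg also characterized $G$-spectra among functors defined on all finite $G$-complexes. Caruso–Waner [CaW] approximated the fixed points of free infinite loop $G$-spaces. Hilman–Juran–Stewart [HJS] construct coherent finite-index norms. To my knowledge, both questions above have remained open.

### New results

**Theorem A.** *Let $G$ be a compact Lie group, and let $R$ be $KU_G$, $KO_G$ or $\mathbb S_G$. Then $gl_1R$ is genuine if and only if $G$ is finite.*

The theorem excludes every genuine structure on the naive spectrum $gl_1R$, whether or not its finite transfers are the multiplicative norms. Loops and connective covers of genuine spectra are genuine. So the same negative answer holds for $bgl_1R$ and $\mathrm{pic}(R)$. In particular, for $\dim G>0$:

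- The theory of all twists of $K_G$ is not represented by a genuine $G$-spectrum.
- The equivariant $J$-homomorphism does not refine to a map of genuine $G$-spectra.
- The global Picard spectra of [Pü] do not extend in general to a family containing $G$.

The next theorem identifies exactly what an $E_\infty$ structure lacks. Grouplike $E_\infty$ $G$-spaces are the connective objects of a stable category $\mathcal M$, and there is a forgetful functor $U:\mathrm{Sp}^G\to\mathcal M$. Let $\mathrm{Del}(X)$ be the space of genuine $G$-spectra $E$ with an equivalence $UE\simeq X$.

Let $\mathcal F_d$ be the family of closed subgroups of dimension at most $d$. Write $\Gamma_d$ for cellular approximation by the orbits $G/H$ with $H\in\mathcal F_d$. Write $X^\wedge_d$ for the completion $F(E\mathcal F_{d+},X)$. Let $\mathbb T$ be the circle group.

**Theorem B (recognition principle).** *For a compact Lie group $G$ and a grouplike $E_\infty$ $G$-space $X$, there is a tower*
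$$\mathrm{Del}(X)=\mathrm{Del}_{\dim G}(X)\to\dots\to\mathrm{Del}_1(X)\to\mathrm{Del}_0(X)\simeq *.$$
*A point of $\mathrm{Del}_{d-1}(X)$ determines a genuine $G$-spectrum $E$ and a norm map $\nu:\Gamma_dUE\to X^\wedge_{d-1}$. The fibre of $\mathrm{Del}_d(X)$ over this point is the space of lifts of $\nu$ along $X\to X^\wedge_{d-1}$ in $\mathcal M$.*

*For $G=\mathbb T$, the space $\mathrm{Del}(X)$ is the space of lifts to $X^{\mathbb T}$ of a single map of ordinary spectra,*
$$\nu:\ \operatorname*{colim}_n\ \Sigma\,(X^{C_n})_{h\mathbb T/C_n}\longrightarrow \lim_n\ (X^{C_n})^{h\mathbb T/C_n}.$$

Theorem 5.3 gives the corresponding equivalence of $\infty$-categories. This principle is obstruction-theoretic rather than operadic. Its form is modelled on Reedy's latching and matching objects and on the gluing construction of [MV]. The case $d=0$ is close to known descriptions of spectra with finite isotropy [BG, DHLPS].

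**Theorem C.**

1. *Let $X$ be a grouplike $E_\infty$ $G$-space such that $X\to\mathrm{Map}(E\mathcal F_0,X)$ is a weak $G$-equivalence. Then $\mathrm{Del}(X)$ is contractible. This applies to the units of $F(E\mathcal F_{0+},R)$ for every $E_\infty$ ring $G$-spectrum $R$.*
2. *Let $X=SL_1(KU_{\mathbb T})$, whose fixed points are the identity components of those of $GL_1(KU_{\mathbb T})$. Then $\mathrm{Del}(X)$ is nonempty and has uncountably many components.*

**Conventions.** We work in $\infty$-categories. A naive $G$-spectrum $x$ extends to a functor $Y\mapsto x(Y)$ taking colimits of $G$-spaces to limits, and $x^H=x(G/H)$. We use the standard commutative models of $KU_G$ and $KO_G$ [Jo, Sc], which are compatible with restriction and inflation.

## 2. The circle transfer

A genuine $G$-spectrum is the same as an exact contravariant functor from compact $G$-spectra to spectra. Hence, for any exact functor $\Theta:\mathrm{Sp}\to\mathrm{Sp}$ and genuine $E$, there is a genuine $G$-spectrum $\Theta E$ with
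$$(\Theta E)(Y)=\Theta(E(Y))\qquad\text{for finite $G$-complexes }Y.\tag{2.1}$$

The invariant framing of $\mathbb T/C_n$ gives a stable Pontryagin–Thom map $\tau_n:S^1\to\Sigma^\infty_+\mathbb T/C_n$. For a genuine $\mathbb T$-spectrum $E$, it induces the transfer
$$\mathrm{tr}:\pi_k^{C_n}E\to\pi_{k+1}^{\mathbb T}E.$$

Let $\lambda$ be the standard character of $\mathbb T$ and put $Y_n=S(\lambda^n\oplus\lambda^n)$. There is a cofibre sequence
$$(\mathbb T/C_n)_+\to Y_{n+}\to\Sigma^2(\mathbb T/C_n)_+.\tag{2.2}$$
Its connecting map $\delta:\pi_kx^{C_n}\to\pi_{k+1}x^{C_n}$ is defined and natural for *naive* spectra $x$.

**Lemma 2.1.** *Let $E$ be a $3$-local genuine $\mathbb T$-spectrum, let $z\in\pi_k^{C_n}E$, and put $t=\mathrm{tr}(z)$.*

*(a) $\mathrm{res}_{C_n}t=\pm\delta z$.*

*(b) Suppose $a\mid n$ and $\gcd(m,3n)=1$. If $\mathrm{res}_{C_a}t=0$, then $\mathrm{res}_{C_{am}}t=0$.*

*Proof.* (a) Put $\bar{\mathbb T}=\mathbb T/C_n$. Both operations are induced by inflations of elements of
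$$[\Sigma\bar{\mathbb T}_+,\bar{\mathbb T}_+]^{\bar{\mathbb T}}=\pi_1^s(S^1_+)=H_1(S^1)\oplus\mathbb Z/2.$$
The first element is the class of a framed circle. The second is the boundary of the 2-cell in (2.2). Both project to generators of $H_1(S^1)$, so they agree up to sign and 2-torsion.

(b) Put $H=C_{am}$. The element $\epsilon=[H/C_a]/m$ of the 3-local Burnside ring is idempotent and restricts to $1$ on $C_a$. Every point of the $H$-space $\mathbb T/C_n$ has stabilizer $C_a$. By induction on cells, $\epsilon$ acts as the identity on $E_H^*(\mathbb T/C_n)$.

The class $\mathrm{res}_Ht$ is the image of an element of this group under $\tau_n^*$, which is linear over the Burnside ring. Hence
$$\mathrm{res}_Ht=\epsilon\cdot\mathrm{res}_Ht=\tfrac1m\,\mathrm{tr}_{C_a}^H\mathrm{res}_{C_a}t=0.\qquad\square$$

## 3. The units of K-theory

Put $x=gl_1KU_{\mathbb T}$, and write $R(\mathbb T)=\mathbb Z[q^{\pm1}]$ and $R(C_n)=\mathbb Z[q]/(q^n-1)$. We will show that a circle transfer would produce an Artin–Schreier class on $\operatorname{Spec}\mathbb F_3[q^{\pm1}]$ which vanishes at every point of odd degree, but not at a certain point of degree two. No such class exists.

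### 3.1 The logarithm

Fix a prime $p$ and let $L$ be $K(1)$-localization. By the Bousfield–Kuhn theorem, $LZ$ depends functorially on the basepoint component of $\Omega^\infty Z$. So there is a map, natural in the $\mathbb T$-space $Y$,
$$\ell:\ x(Y)\to Lx(Y)\simeq KU_{\mathbb T}(Y)^\wedge_p.$$
Suppose $K^*_{\mathbb T}(Y)$ is even and torsion-free. Rezk's theorem [Re, Theorem 1.9] gives
$$\ell(u)=\sum_{k\ge1}(-1)^k\frac{p^{k-1}}k\Big(\frac{\theta(u)}{u^p}\Big)^k\ \text{ on }\pi_0,\qquad \ell=1-p^{j-1}\psi\ \text{ on }\pi_{2j}\quad(j\geq1).\tag{3.1}$$
Here $\psi(u)=u^p+p\theta(u)$ is the $K(1)$-local power operation, and $\pi_{2j}$ is identified with $K^0_{\mathbb T}(Y)$ by Bott periodicity. We have $\psi(q)=q^p$, because $R(\mathbb T)^\wedge_p$ embeds in $K^0(B\mathbb T;\mathbb Z_p)$, where $\psi$ is the Adams operation.

For the rest of this section $p=3$. Then $\ell(u)\equiv-\theta(u)/u^3\pmod 3$. Define an exact functor and a family of groups by
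$$\Theta Z=\mathrm{fib}(Z\to LZ)/3,\qquad P(H)=\frac{R(H)/3}{\{a-a^3\}}\quad(H\le\mathbb T).$$
In degrees $0,1,2$ the homotopy groups of $x^H/3$ are $R(H)^\times/3$, the 3-torsion subgroup $R(H)^\times[3]$, and $R(H)/3$. By (3.1), the long exact sequence gives
$$\pi_0\Theta x^H=\ker\big(\ell:R(H)^\times/3\to R(H)/3\big)\tag{3.2}$$
and a natural exact sequence
$$0\to P(H)\to\pi_1\Theta x^H\to R(H)^\times[3]\to0.\tag{3.3}$$
Since $R(\mathbb T)^\times=\{\pm q^i\}$, we have $\pi_1\Theta x^{\mathbb T}=P(\mathbb T)$.

**Lemma 3.1.** *Let $u$ be a unit of $K^0_{\mathbb T}(Y_n)=\mathbb Z[q^{\pm1}]/(q^n-1)^2$. Suppose that $\ell(u)\equiv(q^n-1)w\pmod3$, where $w\in R(C_n)/3$. Then the restriction of $u$ defines a class $z\in\pi_0\Theta x^{C_n}$, and $\delta z=\pm[w]\in P(C_n)$.*

*Proof.* The class $z$ exists by (3.2). Apply $x/3$ and $KU_{\mathbb T}/3$ to (2.2). This gives fibre sequences $A\to B\to C$ and $A'\to B'\to C'$, and $\ell$ maps the first to the second.

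The map $\pi_0A'=R(C_n)/3\to\pi_0B'$ is multiplication by $\pm(q^n-1)$. Indeed, it is $R(\mathbb T)$-linear, and $\lambda^n$ descends to a Hopf bundle on $Y_n/\mathbb T=S^2$.

Thus $u\in\pi_0B$ and $\pm w\in\pi_0A'$ lift to a common class in $\pi_0(B\times_{B'}A')$. Its image in $\pi_0\mathrm{fib}(C\to C')$ is $z$. Now map the cofibre sequence
$$A\to B\times_{B'}A'\to\mathrm{fib}(C\to C')$$
to $A\to A'\to\Sigma\,\mathrm{fib}(A\to A')$. The map on third terms induces $\pm\delta$. So $\delta z$ is, up to sign, the boundary of $w$, which is $[w]$ in (3.3). $\square$

### 3.2 An explicit unit

Let $\Phi_{77}$ be the 77th cyclotomic polynomial, and put
$$u=q^{-30}\,\Phi_{77}(q)=q^{-30}\,\frac{(1-q)(1-q^{77})}{(1-q^7)(1-q^{11})}.$$
This Laurent polynomial is invariant under $q\mapsto q^{-1}$. A root of $\Phi_{77}$ in any field has order $7$, $11$ or $77$, so it is not a root of $q^{24}-1$. Hence $u$ is a unit of $\mathbb Z[q^{\pm1}]/(q^{24}-1)^2$.

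Write $\mathbb F_9=\mathbb F_3(i)$ with $i^2=-1$, and let $\mathrm{Tr}$ be the trace to $\mathbb F_3$.

**Lemma 3.2.** *We have $\ell(u)\equiv(q^{24}-1)w\pmod 3$, where*
$$w(1)=w(-1)=0,\qquad \mathrm{Tr}\,w(1+i)\ne0.$$

*Proof.* On Laurent polynomials that are nonzero mod 3, the map $f\mapsto\theta(f)/f^3\in\mathbb F_3(q)$ takes products to sums. It sends $q$ to $0$ and $1-q^a$ to $h(q^a)$, where
$$h(q)=\frac q{(1-q)^2}=h(q^{-1}).$$
So $-\ell(u)$ is represented mod 3 by the rational function
$$g=\theta(u)/u^3=h(q)+h(q^{-77})-h(q^7)-h(q^{-11}).$$
Since $q^{24}-1=\prod_{\zeta\in\mathbb F_9^\times}(q-\zeta)^3$, we must expand $g$ to third order at each $\zeta\in\mathbb F_9^\times$.

*The case $\zeta=1$.* Being symmetric, $u$ is an integer polynomial $1+cy+\cdots$ in $y=q-2+q^{-1}$. Substituting $q=e^s$ and comparing coefficients of $s^2$ gives
$$c=(1+77^2-7^2-11^2)/24=240.$$
We have $\psi(y)=y(y+3)^2$. Therefore $\theta(u)\equiv(9c-3c)y/3=480y\pmod{y^2}$. Thus $g$ vanishes to order at least $4$ at $q=1$.

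*The case $\zeta\ne1$.* Put $q=\zeta(1+s)$ and work modulo $s^4$. Define rational functions $h_j$ by $h(q(1+s))=\sum_j h_j(q)s^j$. From $h=\sum_k kq^k$ we get $h_j=\sum_kk\binom kjq^k$. Put $\rho=q/(1-q)$. Using $\binom k3\equiv\lfloor k/3\rfloor\pmod 3$, we find
$$h_0=h,\qquad h_1=\rho-\rho^3,\qquad h_2=h_1-h_0,\qquad h_3=(q-q^2)h(q^3)=\frac{q^4}{(1-q)^5}.$$
For $a=1+3b$ we have $q^a=\zeta^a(1+s)(1+bs^3)$, and so
$$h(q^a)=\sum_{j\le3}h_j(\zeta^a)s^j+b\,h_1(\zeta^a)s^3.$$
The four exponents in $g$ have the following residues.

| $a$ | $1$ | $-77$ | $7$ | $-11$ |
|---|---|---|---|---|
| $a \bmod 8$ | $1$ | $3$ | $-1$ | $-3$ |
| $b \bmod 3$ | $0$ | $1$ | $2$ | $2$ |

Write $[f]=\mathrm{Tr}\big(f(\zeta)-f(\zeta^{-1})\big)$. Then
$$g=\sum_{j\le3}[h_j]s^j+\big(h_1(\zeta^3)+h_1(\zeta^{-1})+h_1(\zeta^{-3})\big)s^3.$$
By symmetry $[h_0]=0$. All values of $h_1=\rho-\rho^3$ on $\mathbb F_9\setminus\{1\}$ have trace zero, so $[h_1]=[h_2]=0$.

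Hence $g$ vanishes to order at least $3$ at every $\zeta$, and $w=-g/(q^{24}-1)$ is defined. The first case shows $w(1)=0$. For $\zeta\neq1$ we have $q^{24}-1=-s^3$, so
$$w(\zeta)=[h_3]+h_1(\zeta^3)+h_1(\zeta^{-1})+h_1(\zeta^{-3}).$$
At $\zeta=-1$ every term is zero.

Now take $\zeta=1+i$. Then $\zeta^4=-1$, $1-\zeta=-i$, $\zeta^{-1}=-1+i$ and $1-\zeta^{-1}=-\zeta$. So $h_3(\zeta)=-i$ and $h_3(\zeta^{-1})=1-i$. Therefore $[h_3]=\mathrm{Tr}(-1)=1$ and $\mathrm{Tr}\,w(\zeta)=2$. $\square$

### 3.3 The contradiction

**Lemma 3.3.** *Let $\varphi\in\mathbb F_3[q^{\pm1}]$. Suppose that $\mathrm{Tr}_{\mathbb F_{3^r}/\mathbb F_3}\varphi(\alpha)=0$ for all odd $r$ and all $\alpha\in\mathbb F_{3^r}^\times$. Then $[\varphi]=0$ in $P(\mathbb T)$.*

*Proof.* Adding terms $a-a^3$, we may assume $\varphi=c+\sum_{3\nmid j}a_jq^j$. Take $r$ large and prime to $6$. The trace is
$$rc+\sum_j\sum_{0\le e<r}a_j\alpha^{j3^e}.$$
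The exponents $j3^e$ are nonzero modulo $3^r-1$, and they are distinct. Indeed, a coincidence would give $j3^e\equiv j'$ with $0\le e\le r/2$. For large $r$ this is an equality of integers, which forces $e=0$ and $j=j'$. Linear independence of characters now gives $c=0$ and $a_j=0$ for all $j$. $\square$

**Proposition 3.4.** *Neither $gl_1KU_{\mathbb T}$ nor $gl_1KO_{\mathbb T}$ is genuine.*

*Proof.* Suppose $x=gl_1KU_{\mathbb T}$ is genuine. Then $\Theta x$ is genuine by (2.1). Let $z\in\pi_0\Theta x^{C_{24}}$ be the class of $u$, and write
$$t=\mathrm{tr}(z)=[\varphi]\in P(\mathbb T).$$
By Lemmas 2.1(a) and 3.1, $\mathrm{res}_{C_{24}}t=\pm[w]$. Evaluation at $1+i$ followed by the trace is well defined on $P(C_{24})$. So Lemma 3.2 shows that $t\ne0$. It also shows that $\mathrm{res}_{C_2}t=0$.

For odd $r$ we have $3^r-1=2m$ with $m$ prime to $6$. By Lemma 2.1(b) and (3.3), $[\varphi]$ vanishes in $P(C_{2m})$. Evaluating at $\alpha\in\mathbb F_{3^r}^\times$ shows that $\varphi(\alpha)$ has trace zero. Lemma 3.3 gives $t=0$, a contradiction.

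Now suppose $x'=gl_1KO_{\mathbb T}$ is genuine, and consider the complexification map $x'\to x$ of naive spectra. The ring $RO(C_{24})$ is the subring of $R(C_{24})$ fixed by $q\mapsto q^{-1}$, so it contains $u$ as a unit. The group $\pi_0(Lx'^{\,C_{24}}/3)=RO(C_{24})/3$ injects into $R(C_{24})/3$. Hence the logarithm of $u$ vanishes there too, and $z$ lifts to some $z'\in\pi_0\Theta x'^{\,C_{24}}$.

Since $KO^{C_2}\simeq KO\vee KO$, both $\pi_2(Lx'^{\,C_2}/3)$ and $\pi_1(x'^{\,C_2}/3)$ vanish. So $\pi_1\Theta x'^{\,C_2}=0$. Let $t\in P(\mathbb T)$ be the image of $\mathrm{tr}(z')$. By Lemma 2.1 and naturality of $\delta$, it restricts to $\pm[w]$ on $C_{24}$ and to zero on each of the groups $C_{2m}$ above. This gives the same contradiction. $\square$

## 4. The units of the sphere

**Proposition 4.1.** *The naive spectrum $x=gl_1\mathbb S_{\mathbb T}$ is not genuine.*

*Proof.* A spectrum $Z$ with circle action has a natural Borel transfer $\pi_kZ\to\pi_{k+1}Z^{h\mathbb T}$. If the action is trivial, this is composition with the classical transfer $\sigma:\Sigma\mathbb{CP}^\infty_+\to\mathbb S$. The cofibre of $\sigma$ is $\Sigma^2\mathbb{CP}^\infty_{-1}$, and the mod 3 operation $P^1$ is nonzero on its bottom class. So $\sigma$ restricts 3-locally to $\pm\alpha_1$ on $\Sigma\mathbb{CP}^1=S^3$.

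Let $z=\beta_1\in\pi_{10}\mathbb S=\pi_{10}\,gl_1\mathbb S$, at the prime 3. The class $\alpha_1$ is represented by a map $S^{13}\to S^{10}$. Hence $z\circ\alpha_1\in\pi_{13}\,gl_1\mathbb S$ can be computed in the basepoint component of the zeroth space, which is that of $\Omega^\infty\mathbb S$. It equals $\beta_1\alpha_1$, which is nonzero [To].

Suppose $x$ underlies a genuine spectrum $E$. Let $t\in\pi_{11}x^{\mathbb T}$ be the transfer of $z$ from the trivial group. As a unit in equivariant cohomotopy, $t$ is represented by a $\mathbb T$-map
$$f:S^{11}_+\wedge S^V\to S^V$$
for some finite-dimensional $V$. Choose $C=C_{3^j}$ so large that $V^C=V^{\mathbb T}$, and put $\bar{\mathbb T}=\mathbb T/C$.

Geometric fixed points give a $\bar{\mathbb T}$-equivariant map of commutative ring spectra $\mathbb S^C\to\mathbb S$. It induces a map $\Phi:x^C\to gl_1\mathbb S$, with trivial action on the target. Let $\bar t$ be the image of $t$ under
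$$x^{\mathbb T}\to(x^C)^{h\bar{\mathbb T}}\xrightarrow{\ \Phi\ }F(\mathbb{CP}^\infty_+,gl_1\mathbb S).$$
Then $\bar t$ is the Borel class of the $\bar{\mathbb T}$-map $f^C$. Its source and target have trivial action, by the choice of $C$. So $\bar t$ is pulled back along $\mathbb{CP}^\infty\to *$, and its component on the 2-cell is zero.

We compute this component in a second way. Let $y\in\pi_{10}x^C$ be the finite transfer of $z$ formed in $E$. By transitivity, $t=\mathrm{tr}(y)$. Hence $\bar t=\Phi(y)\circ\sigma$.

The theory for finite groups gives another genuine $C$-spectrum with underlying naive spectrum $x|_C$. Its transfer is the multiplicative norm $N$. The norm of a self-map of a sphere is its $C$-fold smash power, whose fixed-point map is the original map. So $\Phi(Nz)=z$.

The Borel completion of a genuine $C$-spectrum depends only on its underlying spectrum with action. Therefore $y$ and $Nz$ have the same image in $\pi_{10}(x^e)^{hC}$. The map $\pi_{10}x^C\to\pi_{10}(x^e)^{hC}$ is identified with $\pi_{10}\mathbb S^C\to\pi_{10}\mathbb S^{hC}$. By the Segal conjecture for cyclic groups [Ra], $\mathbb S^C\to\mathbb S^{hC}$ is a 3-adic equivalence. As $\mathbb S^C$ has finite type, $y-Nz$ has finite order prime to $3$.

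So 3-locally $\Phi(y)=z$, and the component of $\bar t$ on the 2-cell is $\pm\beta_1\alpha_1\ne0$. This is a contradiction. $\square$

**Proof of Theorem A.** For finite $G$, the spectrum $gl_1R$ is genuine by [Sa]; see also [KMZ, Pü]. If $\dim G>0$, then $G$ contains a circle. A genuine structure would restrict to that circle, contradicting Proposition 3.4 or 4.1. $\square$

## 5. The recognition principle

### 5.1 $E_\infty$ $G$-spaces

Let $\mathcal K$ be the Steiner operad of a complete $G$-universe $\mathcal U$. It is an $E_\infty$ $G$-operad and acts naturally on the zeroth spaces of genuine $G$-spectra; see [GM]. An $E_\infty$ $G$-space is an algebra over the monad
$$\mathbb KY=\coprod_n\mathcal K(n)\times_{\Sigma_n}Y^n.$$
Any other $E_\infty$ $G$-operad gives the same homotopy theory.

Let $H\le G$ have identity component $H_0$, and put $\pi=H/H_0$. The group $\Sigma_n$ acts freely on $\mathcal K(n)$, and every continuous homomorphism $H_0\to\Sigma_n$ is trivial. Therefore
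$$(\mathbb KY)^{H_0}=\coprod_n\mathcal K(n)^{H_0}\times_{\Sigma_n}(Y^{H_0})^n.\tag{5.1}$$
Restriction to fixed vectors is an equivalence from $\mathcal K^{H_0}$ to the Steiner operad of the complete $\pi$-universe $\mathcal U^{H_0}$. Indeed, in arity $n$ both are equivalent to the space of configurations of $n$ points in $\mathcal U^{H_0}$.

By (5.1), the standard properties of $\mathbb K$ follow from those for finite groups. It preserves weak equivalences and sifted homotopy colimits, and takes finite disjoint unions to products. So grouplike algebras form an additive $\infty$-category generated by compact projective objects. This category is the connective part of its stabilization $\mathcal M$ [Lu, §C.1.5]. We use the following consequences.

- Every $X\in\mathcal M$ has an underlying naive $G$-spectrum. There is a colimit-preserving functor $F$ from $G$-spaces to $\mathcal M$ with $\mathrm{map}(FY,X)=X(Y)$. The objects $F(G/H)$ are compact generators.
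- The spectrum $(FY)^H$ is connective, and its zeroth space is the group completion of $(\mathbb KY)^H$.
- The zeroth-space functor stabilizes to $U:\mathrm{Sp}^G\to\mathcal M$, with $(UE)^H=E^H$. It is conservative and preserves limits and colimits. Its left adjoint $B$ satisfies $BFY=\Sigma^\infty_+Y$.

For based $Y$, put $\tilde FY=\mathrm{cofib}(F(*)\to FY)$. In $\mathcal M$ or $\mathrm{Sp}^G$, call an object *$d$-acyclic* if its $H$-fixed points vanish for all $H\in\mathcal F_d$. A *$d$-equivalence* is a map with $d$-acyclic cofibre.

The geometric input is that the approximation theorem holds modulo isotropy of lower dimension.

**Lemma 5.1.** *Let $Y$ be a based $G$-space with $Y^K\simeq *$ whenever $\dim K<d$. Then the unit $\tilde FY\to U\Sigma^\infty Y$ is a $d$-equivalence between $(d-1)$-acyclic objects.*

*Proof.* For any based $Y$ and any $H$, consider the natural maps
$$(\tilde FY)^H\longrightarrow(\Sigma^\infty_GY)^H\longrightarrow(\Sigma^\infty_\pi Y^{H_0})^\pi.$$
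The second map takes geometric $H_0$-fixed points. On zeroth spaces, it restricts a map of representation spheres to its $H_0$-fixed points.

The approximation theorem for a finite group $\pi$ says that $\mathbb KA\to\Omega^\infty\Sigma^\infty_+A$ is a group completion on fixed points, for every $\pi$-space $A$ [Ha, RS, GM]. By (5.1), for $Y=Y'_+$ the composite above is induced by this map with $A=Y'^{H_0}$. So the composite is an equivalence for $Y=Y'_+$. Taking cofibres, it is an equivalence for every based $Y$.

Now let $Y$ be as in the statement and let $\dim H\le d$. A subgroup $K\le H$ not containing $H_0$ has dimension less than $d$, so $Y^K\simeq*$. Hence the second map is an equivalence [LMS, II.9], and so is the first. If $\dim H<d$, the last term is zero. $\square$

### 5.2 Cells and completions

Let $\mathcal M_d\subset\mathcal M$ and $\mathcal C_d\subset\mathrm{Sp}^G$ be the localizing subcategories generated by the orbits $G/H$ with $H\in\mathcal F_d$. Both are zero for $d=-1$. The inclusions have right adjoints $\Gamma_d$, which preserve colimits because the generators are compact. The counits are $d$-equivalences. A $d$-equivalence within either subcategory is an equivalence.

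The functor
$$U_d=\Gamma_dU:\mathcal C_d\to\mathcal M_d$$
is therefore conservative, preserves colimits, and is right adjoint to $B$.

Put $P_{H,d}=\tilde F(G/H_+\wedge\tilde E\mathcal F_d)$. This object is $d$-acyclic by Lemma 5.1. For every $X$,
$$\mathrm{map}(P_{H,d},X)=\mathrm{fib}\big(X^H\to X(G/H\times E\mathcal F_d)\big).\tag{5.2}$$
If $X$ is $d$-acyclic, the right side is $X^H$. So the $P_{H,d}$ generate the $d$-acyclic objects.

Localizing away from these objects gives a $d$-equivalence $X\to X^\wedge_d$, whose target receives no nonzero maps from $d$-acyclic objects. By (5.2), $(X^\wedge_d)^H=X(G/H\times E\mathcal F_d)$. For every $W\in\mathcal M$,
$$\mathrm{Map}(\Gamma_dW,X)\simeq\mathrm{Map}(\Gamma_dW,X^\wedge_d)\simeq\mathrm{Map}(W,X^\wedge_d).\tag{5.3}$$
The same statements hold in $\mathrm{Sp}^G$, and $U$ commutes with completion.

Let $\mathcal C_d^\circ\subset\mathcal C_d$ and $\mathcal M_d^\circ\subset\mathcal M_d$ consist of the $(d-1)$-acyclic objects.

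**Lemma 5.2.** *The functor $U_d:\mathcal C_d^\circ\to\mathcal M_d^\circ$ is an equivalence. For $Z\in\mathcal C_d^\circ$ and any $E\in\mathcal C_d$, the map*
$$\mathrm{Map}(Z,E)\to\mathrm{Map}(U_dZ,U_dE)$$
*is an equivalence.*

*Proof.* The objects $P_{H,d-1}$ with $H\in\mathcal F_d$ lie in $\mathcal M_d^\circ$, and they generate it by (5.2). By Lemma 5.1, the unit $\mathrm{id}\to U_dB$ is an equivalence on them. Since $U_dB$ preserves colimits, the unit is an equivalence on all of $\mathcal M_d^\circ$. In particular, $B$ carries $\mathcal M_d^\circ$ into $\mathcal C_d^\circ$.

As $U_d$ is conservative, the triangle identity shows that the counit $BU_dZ\to Z$ is an equivalence for $Z\in\mathcal C_d^\circ$. Both claims follow. $\square$

### 5.3 Gluing

Let $\mathcal T_d$ be the $\infty$-category of triples $(E',X,t)$, where $E'\in\mathcal C_{d-1}$, $X\in\mathcal M_d$, and $t:U_dE'\to X$ is a $(d-1)$-equivalence.

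**Theorem 5.3.** *For every $d\ge0$, the functor*
$$\mathcal C_d\to\mathcal T_d,\qquad E\mapsto\big(\Gamma_{d-1}E,\ U_dE,\ U_d\Gamma_{d-1}E\to U_dE\big),$$
*is an equivalence. In particular, $\mathcal C_0\simeq\mathcal M_0$.*

*Proof.* Every $E\in\mathcal C_d$ lies in a cofibre sequence $E'\to E\to Z$ with $E'\in\mathcal C_{d-1}$ and $Z\in\mathcal C_d^\circ$. The sequence is unique and functorial, because $\mathrm{map}(E',Z)=0$. Rotating it identifies $\mathcal C_d$ with the category of triples
$$(E'\in\mathcal C_{d-1},\quad Z\in\mathcal C_d^\circ,\quad Z\to\Sigma E').$$
Taking the cofibre of $t$ identifies $\mathcal T_d$ with the category of triples
$$(E'\in\mathcal C_{d-1},\quad Z'\in\mathcal M_d^\circ,\quad Z'\to\Sigma U_dE').$$
In these terms, our functor applies $U_d$ to the last two entries. It is an equivalence by the two claims of Lemma 5.2. $\square$

**Proof of Theorem B.** Define $\mathrm{Del}_d(X)$ to be the space of pairs $(E,e)$, where $E\in\mathcal C_d$ and $e:\Gamma_dUE\to X$ is a $d$-equivalence. Applying $\Gamma_{d-1}$ gives the maps in the tower. For $d=\dim G$ we recover $\mathrm{Del}(X)$. The equivalence $\mathcal C_0\simeq\mathcal M_0$ gives $\mathrm{Del}_0(X)\simeq*$.

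By Theorem 5.3, the fibre of $\mathrm{Del}_d(X)$ over $(E,e)\in\mathrm{Del}_{d-1}(X)$ is the space of extensions of $e:\Gamma_{d-1}UE\to X$ to $\Gamma_dUE$. Under (5.3), $e$ corresponds to a map $\nu:\Gamma_dUE\to X^\wedge_{d-1}$. Extensions of $e$ correspond to lifts of $\nu$.

Now let $G=\mathbb T$, and let $E\in\mathcal C_0$ be given by the unique point of $\mathrm{Del}_0(X)$. The cofibre $C$ of $X\to X^\wedge_0$ is $0$-acyclic. The natural map
$$\mathrm{map}(W,C)\to\mathrm{map}(W^{\mathbb T},C^{\mathbb T})$$
is an equivalence for all $W\in\mathcal M$. Indeed, both sides take colimits to limits, and by (5.1) we have $F(\mathbb T/C_n)^{\mathbb T}=0$ and $F(*)^{\mathbb T}=\mathbb S$. Lifts of $\nu$ are nullhomotopies of its composite to $C$. So they are the same as lifts of $E^{\mathbb T}\to X(E\mathcal F_0)$ to $X^{\mathbb T}$.

Finally, $E\mathcal F_0=\operatorname{colim}_nE(\mathbb T/C_n)$, where $n$ is ordered by divisibility. This gives
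$$X(E\mathcal F_0)=\lim_n\,(X^{C_n})^{h\mathbb T/C_n}.$$
Since $E\simeq E\mathcal F_{0+}\wedge E$, the Adams isomorphism [LMS, II.7] gives
$$E^{\mathbb T}=\operatorname*{colim}_n\,\Sigma(X^{C_n})_{h\mathbb T/C_n}.\qquad\square$$

## 6. Proof of Theorem C

### Part 1

The hypothesis says that $X\simeq\tau_{\ge0}X^\wedge_0$. By (5.3), $\Gamma_0$ is fully faithful on objects with this property. Its image consists of the $W\in\mathcal M_0$ with $W^H$ connective for all finite $H$, and the inverse is $W\mapsto\tau_{\ge0}W^\wedge_0$.

The same holds in $\mathrm{Sp}^G$, and any delooping of $X$ has the corresponding property there. So $\mathcal C_0\simeq\mathcal M_0$ implies that $\mathrm{Del}(X)$ is contractible. The last assertion follows because the units of $F(E\mathcal F_{0+},R)$ are $\mathrm{Map}(E\mathcal F_0,GL_1R)$. $\square$

### Part 2

Here $\pi_{2j}X^H=R(H)$ for $j\ge1$, and all other homotopy groups vanish. Put
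$$Z=\operatorname*{colim}_n\Sigma(X^{C_n})_{h\mathbb T/C_n},\qquad C=\mathrm{cofib}\big(X^{\mathbb T}\to\tau_{\ge1}X(E\mathcal F_0)\big).$$
The spectrum $Z$ is 3-connective. By Theorem B, the obstruction to delooping lies in $[Z,C]$. If it vanishes, $\pi_0\mathrm{Del}(X)$ is a torsor under $[\Sigma Z,C]$. We show that the first group is zero and the second is uncountable.

*Step 1: the homotopy of $C$.* Use $E\mathcal F_0=S(\lambda\oplus\lambda^2\oplus\cdots)$, and put $e_j=(1-q)\cdots(1-q^j)$. Then $K^1_{\mathbb T}(E\mathcal F_0)=0$, and
$$K^0_{\mathbb T}(E\mathcal F_0)=\Lambda:=\lim_j\mathbb Z[q^{\pm1}]/(e_j)$$
is Habiro's ring. The cofibre of $X\to gl_1KU_{\mathbb T}$ has discrete fixed points. So $X(E\mathcal F_0)$ and $(gl_1KU_{\mathbb T})(E\mathcal F_0)$ agree in positive degrees. It follows that
$$\pi_{2j}C=Q:=\Lambda/\mathbb Z[q^{\pm1}]\quad(j\ge1),$$
and all other homotopy groups of $C$ vanish. The group $Q$ has three properties.

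- It is torsion-free. Indeed, $\Lambda$ is torsion-free, and $\mathbb F_p[q^{\pm1}]$ injects into $\lim_j\mathbb F_p[q^{\pm1}]/(e_j)$ for each $p$.
- $\mathrm{Ext}(\mathbb Q,Q)=0$. To see this we must solve $b_n-(n+1)b_{n+1}=a_n$ for any sequence $a_n\in Q$. Choose representatives $a_n$ tending to zero in $\Lambda$, and take the convergent sums $b_n=\sum_{k\ge n}(k!/n!)a_k$.
- $\mathrm{Hom}(\mathbb Q,Q)$ is uncountable. Indeed, the sums $\sum_j\epsilon_j\,j!\,e_j$ with $\epsilon_j\in\{0,1\}$ give uncountably many elements of $Q$ divisible by every positive integer.

*Step 2: $[\Sigma^{2k}Z,C^\wedge_p]=0$ for all primes $p$ and all $k\ge0$.* By the Bousfield–Kuhn equivalence, $LC$ is the $p$-completion of the cofibre of $KU_{\mathbb T}(*)\to KU_{\mathbb T}(E\mathcal F_0)$. Since $Q$ is torsion-free, this is a $p$-complete $KU$-module with even homotopy. The homotopy of $C^\wedge_p$ is also even.

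By (3.1), the map $C_p^\wedge\to LC$ is $1-p^{j-1}\psi$ on $\pi_{2j}$, which is an isomorphism for $j\ge2$. So its fibre has no homotopy in degrees at least $3$. Since $Z$ is 3-connective, $[\Sigma^{2k}Z,C_p^\wedge]$ injects into $[\Sigma^{2k}Z,LC]$.

Each $X^{C_n}$ is $K(1)$-equivalent to a finite sum of copies of $KU$, so $(KU/p)_*X^{C_n}$ is even. Passing to homotopy orbits for a circle preserves this, because $\mathbb{CP}^\infty$ has only even cells. Hence $(KU/p)_*Z$ is concentrated in odd degrees.

The even homotopy groups of $(KU\wedge Z)^\wedge_p$ are therefore $p$-divisible and derived $p$-complete, so they vanish. Lifting a mod $p$ basis shows that $(KU\wedge Z)^\wedge_p$ is the completion of a free $KU$-module on odd generators. Thus $[\Sigma^{2k}Z,LC]=0$.

*Step 3: conclusion.* Consider the fibre sequence
$$D\to C\to\prod_pC^\wedge_p,\qquad D=\mathrm{map}(H\mathbb Q,C).$$
The spectrum $D$ is rational. By Step 1 it has even homotopy, and $\pi_4D=\mathrm{Hom}(\mathbb Q,Q)$ is uncountable. The rational homotopy of $Z$ is odd, so $[Z,D]=0$. Together with Step 2, this gives $[Z,C]=0$.

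Step 2 with $k=1$ shows that $[\Sigma Z,D]$ injects into $[\Sigma Z,C]$. The group $\pi_3Z$ is the colimit of the groups $\pi_2X^{C_n}$ along finite transfers. These transfers are rationally injective, since a transfer followed by restriction is multiplication by the index. So $\pi_3Z\otimes\mathbb Q\ne0$, and $[\Sigma Z,D]$ is uncountable. $\square$
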